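\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Riemann sums over polytopes by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

Let $f$ be a smooth function of compact support on the line. Its Riemann sums
over $(-\infty,0]$ have the Euler--Maclaurin expansion
\begin{equation}
  \label{eq:1.1}
  \frac1N\sum_{m\ge0} f\Bigl(-\frac mN\Bigr)\sim
  \int_{-\infty}^0 f(x)\,dx+\frac{f(0)}{2N}+\frac{f'(0)}{12N^2}+\cdots .
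\end{equation}
There is an old way of guessing the coefficients. Put $\ve=1/N$ and
$V(h)=\int_{-\infty}^h f(x)\,dx$, and think of translation by $-\ve$ as
$e^{-\ve\partial}$. The left side of (\ref{eq:1.1}) is then a geometric series,
whose formal sum is
\begin{equation}
  \label{eq:1.2}
  \frac{\ve\partial}{1-e^{-\ve\partial}}\,V(0).
\end{equation}

Guillemin and Sternberg \cite{GS} extended (\ref{eq:1.1}) to a simple lattice
polytope $\Delta\subset\RR^n$. Their theorem, which is stated in full in
\S\ref{sec:4}, says that the Riemann sum
\begin{equation}
  \label{eq:1.3}
  R_N(f,\Delta)=\frac1{N^n}\sum_{k\in N\Delta\cap\ZZ^n} f\Bigl(\frac kN\Bigr)
\end{equation}
is expanded by applying operators like (\ref{eq:1.2}), twisted by roots of
unity, to the integral $V(h)$ of $f$ over the polytope whose facets have been
displaced by $h$. The purpose of this note is to prove that theorem by making
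the guess rigorous, directly in $n$ variables. For $f$ supported near a vertex,
the Riemann sum is a sum of values of $\partial_1\cdots\partial_nV$. By Taylor's
theorem this mixed derivative is a mixed \emph{difference}, up to an error of as
high an order as we like, and a sum of differences telescopes.

For polynomials $f$ the formula is exact, and goes back to Khovanskii and
Pukhlikov \cite{KP} for regular polytopes and to \cite{CS}, \cite{Gu},
\cite{BrV} for simple ones. For smooth $f$, the proof in \cite{GS} first
establishes four one-dimensional expansions (on the half-line and on the line,
with and without a twist) from exponential polynomials and Poisson summation.
It then passes to wedges of every codimension by a density argument. Karshon,
Sternberg and Weitsman \cite{KSW} obtain a formula with remainder for weighted
sums by iterating a one-dimensional formula, built on periodic Bernoulli
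functions and their twisted analogues. Tate \cite{Ta} and Berline and Vergne
\cite{BeV} treat non-simple polytopes too, with a different description of the
coefficients. They subdivide into unimodular cones, on which the former uses
Sz\'asz functions and the latter the one-dimensional formula with remainder.
Related expansions are in \cite{LP}, \cite{LPV} and \cite{BCGGM}. The proof
below needs no one-dimensional formula, no Fourier transform, no property of
Bernoulli functions, no density argument and no subdivision. Twisted and
untwisted sums, and regular and non-regular polytopes, are handled together.

The use of a partition of unity and the average over a finite group are taken
from \cite{GS}; such averages occur already in \cite{BrV} and \cite{KSW}. The
symbolic calculation (\ref{eq:1.2}) is classical (see \cite{Su}), and so is the
derivation of (\ref{eq:1.1}) by summing Taylor expansions (see for instance
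\cite{Tao}). In several variables, Pinelis \cite{Pi} sums Taylor expansions to
prove a different summation formula, which involves integrals only. What we
contribute is the observation that this device, applied to $V$ itself, replaces
all of the analysis in \cite{GS}.

The note is arranged as follows. The telescoping argument is in \S\ref{sec:2}.
In \S\ref{sec:3} we apply it to the wedge at a vertex, and in \S\ref{sec:4} we
put the vertices together. In \S\ref{sec:5} we recall how the theorem applies to
sums of symbols.

\section{Euler--Maclaurin for an orthant}
\label{sec:2}

Let $\TT$ be the unit circle. For $\omega=(\omega_1,\dots,\omega_n)\in\TT^n$ the
twisted Todd function
\begin{equation}
  \label{eq:2.1}
  \tau_\omega(s)=\prod_{i=1}^n\frac{s_i}{1-\omega_ie^{-s_i}}
\end{equation}
is holomorphic near $s=0$. If $V(h)$ is smooth near $h=0$ and
$\partial_i=\partial/\partial h_i$, then $\tau_\omega(\partial/N)V(0)$ is a
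formal power series in $1/N$. The sign $\sim$ means that, for every $M$, the
left side differs by $O(N^{-M})$ from the sum of the terms of degree less than
$M$ on the right. We write $\omega^m=\omega_1^{m_1}\cdots\omega_n^{m_n}$.

\begin{lemma}
  \label{lem:2.1}
Let $V\in\Cinf(\RR^n)$, and suppose that for some $L>0$ it vanishes on the open
set $Z=\{h: \min_i h_i<-L\}$. Then for every $\omega\in\TT^n$
\begin{equation}
  \label{eq:2.2}
  \frac1{N^n}\sum_{m\in\ZZ^n_{\ge0}}\omega^m\,
  (\partial_1\cdots\partial_nV)\Bigl(-\frac mN\Bigr)
  \sim\tau_\omega(\partial/N)V(0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $M$, and let $p$ be the sum of the terms of degree less than $M+n$ in the
Taylor series of $\tau_\omega$. Let $T_i$ be the operator which replaces $h_i$
by $h_i-\ve$, and put
\[
  G=p(\ve\partial)V,\qquad D=\prod_{i=1}^n(1-\omega_iT_i),\qquad
  E=DG-\ve^n\partial_1\cdots\partial_nV .
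\]
For $\ve>0$ the functions $G$, $DG$ and $E$ vanish on $Z$, so the sums below are
finite. Since $\sum_{j\ge0}(\omega_iT_i)^j(1-\omega_iT_i)$ telescopes to the
identity on functions vanishing on $Z$, we have
\begin{equation}
  \label{eq:2.3}
  \sum_{m\in\ZZ^n_{\ge0}}\omega^m\,(DG)(-\ve m)=G(0).
\end{equation}

Now $E$ is a finite linear combination of terms
$\ve^{|a|}(\partial^aV)(h-\ve\eta)$ with $\eta\in\{0,1\}^n$, so it is a smooth
function of $(\ve,h)\in\RR\times\RR^n$. Its Taylor series in $\ve$ at $\ve=0$ is
obtained by replacing $T_i$ by $e^{-\ve\partial_i}$. This series is therefore
$Q(\ve\partial)V(h)$, where
\[
  Q(s)=p(s)\prod_i(1-\omega_ie^{-s_i})-s_1\cdots s_n
      =\bigl(p(s)-\tau_\omega(s)\bigr)\prod_i(1-\omega_ie^{-s_i}).
\]
As $Q$ has no terms of degree less than $M+n$, Taylor's theorem gives
$E=O(\ve^{M+n})$, uniformly for $h\in[-L,0]^n$.

Take $\ve=1/N$ and substitute $DG=\ve^n\partial_1\cdots\partial_nV+E$ in
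(\ref{eq:2.3}). At most $(NL+1)^n$ of the points $-\ve m$ lie outside $Z$, so
$E$ contributes $O(N^{-M})$. Hence the left side of (\ref{eq:2.2}) is
$p(\partial/N)V(0)+O(N^{-M})$.
\end{proof}

\section{Euler--Maclaurin at a vertex}
\label{sec:3}

Let $u_1,\dots,u_n\in(\ZZ^n)^*$ be linearly independent, let $v\in\ZZ^n$, and
put $c_i=\langle u_i,v\rangle$. Let $W_h$ be the wedge
\[
  \langle u_i,x\rangle\le c_i+h_i,\qquad i=1,\dots,n,
\]
and write $W=W_0$. The group $\Gamma=(\ZZ^n)^*/\spn_\ZZ\{u_1,\dots,u_n\}$ has
order $|\det(u_1,\dots,u_n)|$. If $\gamma\in\Gamma$ is represented by
$\sum a_iu_i$, the $a_i$ are determined modulo $\ZZ$, and we set
\begin{equation}
  \label{eq:3.1}
  \omega_i(\gamma)=e^{2\pi\sqrt{-1}\,a_i},\qquad
  \tau_\gamma=\tau_{\omega(\gamma)}.
\end{equation}

\begin{theorem}
  \label{th:3.1}
For $f\in\Cinf_0(\RR^n)$ the function $V(h)=\int_{W_h}f(x)\,dx$ is smooth, and
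\[
  R_N(f,W)\sim\sum_{\gamma\in\Gamma}\tau_\gamma(\partial/N)V(0).
\]
\end{theorem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_n$ be the basis of $\RR^n$ dual to $u_1,\dots,u_n$.
The change of variables $x(y)=v+\sum y_i\alpha_i$ gives
\[
  V(h)=\frac1{|\Gamma|}\int_{-\infty}^{h_1}\!\cdots\int_{-\infty}^{h_n}
  f(x(y))\,dy .
\]
Thus $V$ satisfies the hypotheses of Lemma~\ref{lem:2.1}, and
$\partial_1\cdots\partial_nV(h)=f(x(h))/|\Gamma|$.

A point $k\in NW\cap\ZZ^n$ is determined by the non-negative integers
$m_i=Nc_i-\langle u_i,k\rangle$, since $k/N=x(-m/N)$. A given
$m\in\ZZ^n_{\ge0}$ arises in this way exactly when $\sum m_i\alpha_i\in\ZZ^n$,
that is, when the character
\[
  \gamma\mapsto\omega(\gamma)^m
  =e^{2\pi\sqrt{-1}\,\langle\gamma,\,\sum m_i\alpha_i\rangle}
\]
of $\Gamma$ is trivial. The sum of a character over $\Gamma$ is $|\Gamma|$ if it
is trivial and $0$ if not. Therefore
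\[
  R_N(f,W)=\sum_{\gamma\in\Gamma}\frac1{N^n}\sum_{m\in\ZZ^n_{\ge0}}
  \omega(\gamma)^m\,(\partial_1\cdots\partial_nV)\Bigl(-\frac mN\Bigr),
\]
and Lemma~\ref{lem:2.1} applies to each $\gamma$.
\end{proof}

\section{Euler--Maclaurin for simple polytopes}
\label{sec:4}

Let $\Delta\subset\RR^n$ be an $n$-dimensional convex polytope with vertices in
$\ZZ^n$, and let $u_1,\dots,u_d\in(\ZZ^n)^*$ be the primitive outward normals to
its facets. Then $\Delta=\Delta_0$, where $\Delta_h$ is defined by
\begin{equation}
  \label{eq:4.1}
  \langle u_i,x\rangle\le c_i+h_i,\qquad i=1,\dots,d,
\end{equation}
with suitable integers $c_i$. We label each face by the set
$F\subseteq\{1,\dots,d\}$ of facets containing it, so that $\Delta$ itself has
label $\emptyset$. We assume that $\Delta$ is \emph{simple}: the label $F_v$ of
each vertex $v$ has $n$ elements. The vectors $u_i$, $i\in F_v$, are then
linearly independent, and the labels of the faces are just the subsets of the
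sets $F_v$.

As in \cite{GS}, each face carries a finite group
\[
  \Gamma_F=\bigl(\spn_\RR\{u_i: i\in F\}\cap(\ZZ^n)^*\bigr)\big/
  \spn_\ZZ\{u_i: i\in F\}.
\]
We have $\Gamma_{F'}\subseteq\Gamma_F$ for $F'\subseteq F$, and
$\Gamma_F^\sharp$ denotes what is left of $\Gamma_F$ when the $\Gamma_{F'}$ with
$F'\subsetneq F$ are removed. Represent $\gamma\in\Gamma_F$ by
$\sum_{i=1}^d a_iu_i$, with $a_i=0$ for $i\notin F$. Then (\ref{eq:3.1}) defines
$\omega(\gamma)\in\TT^d$ and a function $\tau_\gamma(s_1,\dots,s_d)$, which has
an untwisted Todd factor for each $i\notin F$.

An integer multiple of $u_i$, $i\in F$, can be dropped from a representative.
So $\gamma$ lies in $\Gamma_{F'}$ exactly when $\omega_i(\gamma)=1$ for all
$i\notin F'$. It follows that
\begin{equation}
  \label{eq:4.2}
  \Gamma_F^\sharp=\{\gamma\in\Gamma_F:\ \omega_i(\gamma)\ne1
  \text{ for all } i\in F\},\qquad
  \Gamma_{F_v}=\bigsqcup_{F\subseteq F_v}\Gamma_F^\sharp .
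\end{equation}

\begin{theorem}[{\cite[Theorem 4.2]{GS}}]
  \label{th:4.1}
Let $\Delta$ be a simple lattice polytope and $f\in\Cinf_0(\RR^n)$. Then
$V(h)=\int_{\Delta_h}f(x)\,dx$ is smooth near $h=0$, and
\begin{equation}
  \label{eq:4.3}
  \frac1{N^n}\sum_{k\in N\Delta\cap\ZZ^n}f\Bigl(\frac kN\Bigr)\sim
  \sum_F\sum_{\gamma\in\Gamma_F^\sharp}\tau_\gamma(\partial/N)V(0),
\end{equation}
where $F$ runs over all faces of $\Delta$, including $\Delta$ itself.
\end{theorem}

\begin{proof}
For each vertex $v$ consider the open set
\[
  O_v=\{x:\ \langle u_i,x\rangle<c_i\text{ for all } i\notin F_v\}.
\]
A point of $\Delta$ lies in $O_v$ for any vertex $v$ of the smallest face
containing it, so these sets and $\RR^n\setminus\Delta$ cover $\RR^n$. By
linearity and a partition of unity we may assume that $\supp f$ lies in one set
of this cover. If $\supp f$ misses $\Delta$, then by compactness it misses
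$\Delta_h$ for small $h$, and both sides of (\ref{eq:4.3}) vanish.

Suppose that $\supp f\subset O_v$. For small $h$ the inequalities (\ref{eq:4.1})
with $i\notin F_v$ hold throughout $\supp f$. So in both the Riemann sum and the
integral we may replace the polytope by the wedge which the other $n$
inequalities define. In particular, near $0$ the function $V$ is smooth and does
not depend on the $h_i$ with $i\notin F_v$. For such $i$, the $i$-th factor of
$\tau_\gamma(\partial/N)$ acts on $V$ by its constant term, which is $1$ if
$\omega_i(\gamma)=1$ and $0$ otherwise. By (\ref{eq:4.2}), the faces
$F\not\subseteq F_v$ therefore contribute nothing to (\ref{eq:4.3}), and the
others give the sum over $\Gamma_{F_v}$ in Theorem~\ref{th:3.1}.
\end{proof}

\begin{remarks*}
\leavevmode
\begin{enumerate}
\item If $\Delta$ is regular, all the groups $\Gamma_F$ are trivial. Only
$F=\emptyset$ contributes to (\ref{eq:4.3}), with the untwisted Todd operator,
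and we get \cite[Theorem 4.1]{GS}.
\item The proof still works if the $c_i$ are integers but the vertices are only
rational. The condition on $m$ in \S\ref{sec:3} becomes
$\sum(m_i-Nc_i)\alpha_i\in\ZZ^n$, and the term of $\gamma$ in (\ref{eq:4.3})
acquires the factor $\prod_i\omega_i(\gamma)^{-Nc_i}$.
\end{enumerate}
\end{remarks*}

\section{Sums of symbols}
\label{sec:5}

For completeness we include the application made in \cite[\S5]{GS}, with the
argument given there. Let $f\in\Cinf(\RR^{n+1})$ be a polyhomogeneous symbol of
degree $r$. Thus there are functions $f_{r-j}$, $j\ge0$, smooth away from the
origin and homogeneous of degree $r-j$, such that
$f-\sum_{j<M}f_{r-j}=O(|x|^{r-M})$ at infinity for every $M$.

\begin{corollary}
If $\Delta\subset\RR^n$ is a simple lattice polytope, then
$N^{-n-r}\sum_{k\in N\Delta\cap\ZZ^n}f(k,N)$ has an asymptotic expansion in
non-negative powers of $1/N$.
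\end{corollary}

\begin{proof}
The sum has $O(N^n)$ terms, and $|(k,N)|$ is comparable to $N$ in each of them.
By homogeneity the expression therefore equals
\[
  \sum_{j<M}N^{-j}R_N\bigl(f_{r-j}(\,\cdot\,,1),\Delta\bigr)+O(N^{-M}).
\]
Multiply each $f_{r-j}(\,\cdot\,,1)$ by a cutoff function equal to $1$ on
$\Delta$, and apply Theorem~\ref{th:4.1}.
\end{proof}

\end{document}
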